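\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newcommand{\cat}{\operatorname{cat}}
\title{A short determination of the Lusternik-Schnirelmann category of sphere-bundles over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Iwase showed that the L-S category of an $S^r$-bundle over $S^{t+1}$ is governed by the $r$-fold suspension of a Hopf invariant of its characteristic map.
We give a short proof, which uses only fibrewise joins, homotopy lifting and a count of dimensions.
The same proof computes the category of the product of the total space with any number of spheres, and so settles the two entries of Iwase's table that were only partly determined.
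\end{abstract}

\section{Introduction}\label{sect:intro}

A space $X$ has L-S category $\cat(X)\le j$ if it is the union of $j+1$ open sets whose inclusions into $X$ are null-homotopic.
The fourth problem on Ganea's list \cite{Ganea} asks for the category of a sphere-bundle $E$ over a sphere, and the second asks whether $\cat(X\times S^n)$ always exceeds $\cat(X)$.
Iwase answered the second in the negative, first for complexes \cite{Iw98} and then for such manifolds $E$ \cite{Iw02}.
He solved the fourth in \cite{Iw03}: in the essential case $E=S^r\cup_\alpha e^{t+1}\cup_\psi e^{r+t+1}$ with $t>r>1$, one has $\cat(E)=3$ exactly when $\Sigma^rH_1(\alpha)\ne0$.

His proof, the only one we know, has two parts.
One value of the higher Hopf invariant of $\psi$ is computed by expanding relative Whitehead products in the projective spaces of a loop space.
The indeterminacy is then identified as a Whitehead product and separated from that value by a calculation in the bar resolution.
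Products with $S^n$ need further theorems from \cite{Iw02}.

The aim of this paper is to replace all of this by two direct arguments.
For the upper bound, the obvious section of the Ganea fibration is already written as a join on the boundary of the top cell, so its obstruction can be read off.
For the lower bound, we turn an arbitrary section into a null-homotopy of the suspended Hopf invariant (Proposition \ref{prop:collapse}).
No indeterminacy has to be computed, Whitehead products and the bar resolution do not appear, and products with spheres need no separate lower bound.
No theorem of \cite{Iw98,Iw02,Iw03} is used in the proof.

Several ingredients are borrowed.
Fibrewise joins are due to Schwarz \cite{Schwarz}, and viewing the Hopf invariants of Berstein and Hilton \cite{BH} as obstructions to sections is standard \cite{Iw02,CLOT,GGV}.
Lemma \ref{lem:upper}(2) is essentially \cite[Lemma 2.6]{Iw03}, with a new proof.
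Step 3 of \S\ref{sect:upper} is the known product argument of Iwase \cite{Iw98} and Harper \cite{Harper}, in the simplicial form of Gonz\'alez, Grant and Vandembroucq \cite{GGV}.
Harper also studies products of two-cones with suspensions, and we claim no novelty for the case $(S^r\cup_\alpha e^{t+1})\times S^n$.
The nearest relatives of Proposition \ref{prop:collapse} are the collapse of a projective line in \cite[\S5]{Iw03} and the link between products with spheres and fibrewise suspension in \cite{SST,Van}.

We now fix notation.
A point of the fibrewise join $\xi*\xi'$ of two fibrations is written $ue+u'e'$.
Here $e,e'$ lie over the same point, $u,u'\ge0$, $u+u'=1$, and a term with coefficient $0$ is omitted.
Joins carry Milnor's topology, so a section is a partition of unity together with sections over the sets where the coefficients are positive.
Let $P(X)$ be the space of paths ending at the base point, fibred over $X$ by the initial point.
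The join $G_j(X)$ of $j+1$ copies of $P(X)$ has fibre $F_j(X)=\Omega X*\dots*\Omega X$, and $G_j(X)\subset G_j(X)*P(X)=G_{j+1}(X)$.
A connected complex $X$ has $\cat(X)\le j$ if and only if $G_j(X)$ has a section \cite{Schwarz}.

A section of a fibration with fibre $Y$ over the boundary of a disc $A$ becomes, after a fibre homotopy trivialisation, a map $\partial A\to Y$.
We call this map its \emph{obstruction}; it is null-homotopic if and only if the section extends over $A$.
Over a cell of a complex we first pull back by the characteristic map.
We identify $S^{n-1}*Y$ with $\Sigma^nY$, and use the following standard facts.
\begin{itemize}
\item[(a)] Joining with an $N$-connected space raises the connectivity of a space, or of a map, by $N+2$. (All joins to which we apply this are simply connected.)
\item[(b)] If the fibre is $N$-connected, any two sections over a complex of dimension $\le N$ are homotopic.
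If a fibre map $\xi\to\zeta$ over a complex of dimension $\le N$ is $N$-connected on fibres, and $\zeta$ has a section which lifts to $\xi$ over a subcomplex, then that lift extends to a section of $\xi$.
\end{itemize}

For $k>1$ the fibration $G_1(S^k)$ has a section $\sigma_k$, unique up to homotopy by (b).
Let $K$ be simply connected, $s$ a section of $G_j(K)$ with $j\ge1$, and $f:S^k\to K$ a map.
The homomorphism $\pi_kF_j(K)\to\pi_kG_j(K)$ is injective, and the \emph{Hopf invariant} $H^s_j(f)\in\pi_kF_j(K)$ is the class with image $sf-G_j(f)\sigma_k$.
Let $H^S_j(f)$ be the set of these classes for all $s$, and write $H_1(\alpha)=H_1^{\sigma_r}(\alpha)$ for $\alpha:S^t\to S^r$.
Up to sign these are the invariants of \cite{Iw02,Iw03}. We need two remarks on them.
\begin{itemize}
\item[(c)] If $K\subset X$, with $X$ simply connected, and $f$ extends to $D^{k+1}\to X$, then the obstruction of $sf$ over this disc is the image of $H^s_j(f)$ in $\pi_kF_j(X)$.
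Indeed both classes map to $sf$ in $\pi_kG_j(X)$, because there $G_j(f)\sigma_k$ factors through the contractible space $G_j(D^{k+1})$.
\item[(d)] The adjoint $G_1(S^r)\simeq\Sigma\Omega S^r\to S^{2r-1}$ of the James-Hopf map kills $\sigma_r$, so it carries $H_1(\alpha)$ to $\pm h_2(\alpha)$, the second James-Hopf invariant.
Thus $\Sigma^nh_2(\alpha)\ne0$ implies $\Sigma^nH_1(\alpha)\ne0$.
\end{itemize}

\section{The category of the total space and of its products with spheres}\label{sect:results}

Let $E$ be an $S^r$-bundle over $S^{t+1}$, where $r\ge1$ and $t\ge0$, and put $D=D^{t+1}$.
Then $E=S^r\cup_\Psi(S^r\times D)$ for a map $\Psi:S^r\times S^t\to S^r$ with $\Psi(x,*)=x$.
Put $\alpha=\Psi(*,-)$ and $Q=S^r\cup_\alpha D$, with inclusion $i:S^r\to Q$.
The remaining cell of $E$ is $D\times D^r$.
Its attaching map $\psi$ sends $S^t\times D^r$ into $S^r$, and on $D\times S^{r-1}$ it is the projection to the cell $D$ of $Q$.

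Outside the range $t>r>1$ the answer is classical. We recall the reasons.

\begin{Fact}\label{fact:classical}
Unless $t>r>1$, the categories of $Q\times S^n$, $Q$, $E$, $E\times S^n$ are respectively
\begin{enumerate}
\item[(1)] $1,0,1,2$ if $t=r$ and $\alpha=\pm1$;
\item[(2)] $3,2,3,4$ if $t=r=1$ and $\alpha\ne0,\pm1$;
\item[(3)] $2,1,2,3$ in all other cases.
\end{enumerate}
\end{Fact}
\begin{proof}
Attaching a cell, or multiplying by a sphere, raises the category by at most one.
In (1), $Q$ is contractible and $E\simeq S^{2r+1}$.
In (3), $Q$ is homotopy equivalent to a suspension, and its reduced cohomology is non-zero modulo a prime $p$, with $p=2$ if $\alpha$ is null-homotopic.
Poincar\'e duality gives a non-zero product in $\tilde H^*(E;\mathbb Z/p)$, and cup-length gives the lower bounds.
In (2), $E$ is a lens space with $2$-skeleton $Q$.
For a prime $p$ dividing $\deg\alpha$, the top mod $p$ classes of $Q$ and $E$ are pulled back from $K(\pi_1E,1)$.
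Such a class has category weight at least its degree, and weight is superadditive on cup products \cite{Rudyak}.
This gives the lower bounds.
\end{proof}

The main result is the following.
For $T$ a point it is Iwase's solution of Ganea's problem.

\begin{Thm}\label{thm:main}
Let $t>r>1$, and let $T$ be a product of $l\ge0$ spheres of positive dimension, with $\dim T=n$. Then
\[
\cat(Q\times T)=\begin{cases}l+1&\text{if }\Sigma^{n}H_1(\alpha)=0,\\ l+2&\text{otherwise,}\end{cases}
\qquad
\cat(E\times T)=\begin{cases}l+2&\text{if }\Sigma^{n+r}H_1(\alpha)=0,\\ l+3&\text{otherwise.}\end{cases}
\]
\end{Thm}

We also recover the version in terms of the set $H^S_2$.

\begin{Thm}\label{thm:beta}
Let $t>r>1$ and let $\beta:S^v\to S^{r+t}$ be a co-H-map.
If $\Sigma^rH_1(\alpha)\circ\beta=0$, then $H_2^S(\psi\beta)=\beta^*H^S_2(\psi)$ contains $0$.
The converse holds for $v<t+2r-1$.
In particular, $0\in H^S_2(\psi)$ if and only if $\Sigma^rH_1(\alpha)=0$.
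\end{Thm}

In the arXiv text of \cite[Theorem 2.5]{Iw03} the converse is stated with no bound on $v$.
That statement is false already for $v=t+2r-1$, as Example \ref{ex:sharp} shows.
We recall the bound being present in the journal version, which we have not had at hand, and we do not claim it as new.

The two halves of Theorem \ref{thm:main} are proved together, in the following notation.
Let
\[
(Z,M)=(Q,\,T)\quad\text{or}\quad(E,\,S^r\times T),\qquad X=Z\times T .
\]
Then $X$ is obtained from $S^r\times T$ by attaching $M\times D$ along $M\times S^t$.
Let $\Phi:M\times D\to X$ be the characteristic map, and write
\[
M=S^{d_1}\times\dots\times S^{d_m},\qquad d=d_1+\dots+d_m .
\]
Theorem \ref{thm:main} says that $\cat(X)$ is $m+1$ if $\Sigma^dH_1(\alpha)=0$, and $m+2$ otherwise.
The upper bounds come from the next lemma.

\begin{Lem}\label{lem:upper}
Let $t>r>1$.
\begin{enumerate}
\item[(1)] Over the complement of the open top cell of $X$, the fibration $G_{m+1}(X)$ has a section whose obstruction factors through $\Sigma^dH_1(\alpha)$.
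\item[(2)] There are a section $s$ of $G_2(Q)$ and a map $\omega:S^{r-1}\to\Omega Q$ such that $H^s_2(\psi)=\pm\,(i_*H_1(\alpha))*\omega$.
\end{enumerate}
\end{Lem}

Fact \ref{fact:classical} and Theorem \ref{thm:main} together give the full table.

\begin{Thm}\label{thm:table}
For $n\ge1$ the categories are as follows.
\begin{center}
\begin{tabular}{|c|c|c||c|c|c|c|}
\hline
$r$&$t$&$\alpha$&$Q\times S^n$&$Q$&$E$&$E\times S^n$\\\hline
$r=1$&$t\ne1$&&$2$&$1$&$2$&$3$\\
&$t=1$&$\alpha=\pm1$&$1$&$0$&$1$&$2$\\
&$t=1$&$\alpha=0$&$2$&$1$&$2$&$3$\\
&$t=1$&$\alpha\ne0,\pm1$&$3$&$2$&$3$&$4$\\\hline
$r>1$&$t<r$&&$2$&$1$&$2$&$3$\\
&$t=r$&$\alpha=\pm1$&$1$&$0$&$1$&$2$\\
&$t=r$&$\alpha\ne\pm1$&$2$&$1$&$2$&$3$\\
&$t>r$&$H_1(\alpha)=0$&$2$&$1$&$2$&$3$\\
&$t>r$&$H_1(\alpha)\ne0$, $\Sigma^rH_1(\alpha)=0$&$(\dagger)$&$2$&$2$&$3$\\
&$t>r$&$\Sigma^rH_1(\alpha)\ne0$&$(\dagger)$&$2$&$3$&$(\ddagger)$\\\hline
\end{tabular}
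\end{center}
The entry $(\dagger)$ is $2$ if $\Sigma^nH_1(\alpha)=0$, and $3$ otherwise.
The entry $(\ddagger)$ is $3$ if $\Sigma^{n+r}H_1(\alpha)=0$, and $4$ otherwise.
\end{Thm}

This contains \cite[Theorem 2.7]{Iw03}.
There the larger values of $(\dagger)$ and $(\ddagger)$ are obtained under the hypotheses $\Sigma^{n+1}H_1(\alpha)\ne0$ and $\Sigma^{n+r+1}h_2(\alpha)\ne0$ respectively.
These imply ours, the second by (d).

\section{Applications and examples}\label{sect:examples}

Removing a point from $E$ leaves a space homotopy equivalent to $Q$, so the table gives the following.
Part (1) and the `if' half of (2) are Iwase's.

\begin{Cor}
Let $t>r>1$ and $n\ge1$.
\begin{enumerate}
\item[(1)] $\cat(E\smallsetminus\{\mathrm{pt}\})=\cat(E)$ if and only if $H_1(\alpha)\ne0$ and $\Sigma^rH_1(\alpha)=0$.
\item[(2)] $\cat(E\times S^n)=\cat(E)$ if and only if $\Sigma^rH_1(\alpha)\ne0$ and $\Sigma^{n+r}H_1(\alpha)=0$.
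\end{enumerate}
\end{Cor}

\begin{Expl}
Iwase's manifolds $M_2$ and $M_3$ are $S^2$-bundles over $S^{14}$.
Their invariants $H_1(\alpha)$ are $\eta_3^2\epsilon_5$ and $\alpha_1(3)\alpha_2(6)$, on the bottom wedge summand $S^3$ of $F_1(S^2)$.
These classes survive exactly five and three suspensions respectively (see \cite[\S\S2--3]{Dr}).
Hence $\cat(M_2\times S^n)=4$ precisely for $n\le3$, and $\cat(M_3\times S^n)=4$ precisely for $n=1$.
The criteria of \cite{Iw03} do not decide $M_2\times S^3$ or $M_3\times S^1$.
\end{Expl}

\begin{Expl}\label{ex:sharp}
The bound in Theorem \ref{thm:beta} cannot be relaxed.
Take $r=3$, $t=6$, and the principal $S^3$-bundle with $\alpha=\nu'\in\pi_6(S^3)$.
By \cite[Chapter V]{Toda} we have $h_2(\nu')=\eta_5$, $2\nu'=\eta_3^3$ and $\eta_8^3\ne0$.
Let $\beta=\eta_9^2$. This is a suspension, and $v=11=t+2r-1$.
By (d), $\Sigma^3H_1(\alpha)\circ\beta$ maps to $\eta_8^3$, so it is non-zero; in particular $\cat(Q)=2$.

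On the other hand, the $6$-skeleton of $F_1(S^3)$ is $S^2*S^2=S^5$.
So $i_*H_1(\alpha)=(\hat\imath*\hat\imath)\circ\eta_5$, where $\hat\imath:S^2\to\Omega Q$ is adjoint to $i$.
Lemma \ref{lem:upper}(2) gives
\[
H_2^s(\psi)\circ\beta=\pm(\hat\imath*\hat\imath*\omega)\circ\eta_8^3=\pm(\hat\imath\,\eta_2^3)*\hat\imath*\omega .
\]
This vanishes, because $\hat\imath\,\eta_2^3$ is adjoint to $i\eta_3^3=2\,i\alpha=0$.
Thus $0\in H_2^S(\psi\beta)$.
\end{Expl}

\section{Proof of Lemma \ref{lem:upper}}\label{sect:upper}

Let $A,A'$ be unit discs, with base points on their boundaries.
In $\partial(A\times A')$, with points $(x,x')$, put $U=\{x\ne0\}$ and $U'=\{x'\ne0\}$.

\begin{Prop}\label{prop:join}
Let $\xi,\xi'$ be fibrations over $A\times A'$, with sections $e$ over $U$ and $e'$ over $U'$.
Let $o$ and $o'$ be the obstructions of $e$ over $A\times\{*\}$ and of $e'$ over $\{*\}\times A'$.
Then any section of $\xi*\xi'$ over $\partial(A\times A')\approx\partial A*\partial A'$ of the form $ue+u'e'$ has obstruction $o*o'$.
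\end{Prop}
\begin{proof}
Trivialise $\xi$ and $\xi'$, so that $e$ and $e'$ become maps into the fibres.
Since $U$ deformation retracts onto $\partial A\times\{*\}$, we may deform $e$ to $o(x/|x|)$, and likewise $e'$ to $o'(x'/|x'|)$.
Then deform $(u,u')$ linearly to $(|x|,|x'|)/(|x|+|x'|)$.
The result is $o*o'$.
\end{proof}

Suppose that $W$ is obtained from $W'$ by attaching a cell $A$, and that $s$ is a section of $G_j(W)$ over $W'$.
Lifting the radial homotopy extends $s|_{\partial A}$ to a section $\tilde s$ over $A\smallsetminus\{0\}$.
Choose a section $a$ of $P(W)$ over the disc $A$.
Then $s$ extends to a section $\bar s$ of $G_{j+1}(W)$ over all of $W$, by
\begin{equation}\label{eq:cone}
\bar s(x)=|x|\,\tilde s(x)+(1-|x|)\,a(x),\qquad x\in A .
\end{equation}
We now prove the lemma in three steps, writing $\sigma=\sigma_r$.

\medskip\noindent
\emph{Step 1: $X=Q$.}
By (c), the section $\sigma$ over $S^r$ has obstruction $i_*H_1(\alpha)$.

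\medskip\noindent
\emph{Step 2: $X=E$.}
Take the section $\bar\sigma$ of $G_2(Q)$ given by \eqref{eq:cone}, and regard it as a section of $G_2(E)=G_1(E)*P(E)$ over $Q$.
By the description of $\psi$, its pull-back to $\partial(D\times D^r)$ is $|x|\,e+(1-|x|)\,e'$, where
\[
e=\sigma\psi\ \text{ on }S^t\times D^r,\qquad
e=\tilde\sigma(x)\ \text{ on }(D\smallsetminus\{0\})\times S^{r-1},\qquad
e'=a(x)\ \text{ on }D\times S^{r-1}.
\]
Thus $e$ is defined on $U$.
Extend $e'$ over $U'$ by homotopy lifting; its coefficient is $0$ on the added part.
By Proposition \ref{prop:join} and (c), the obstruction is $h*\omega$, where $h$ is the image of $H_1(\alpha)$ in $\pi_tF_1(E)$ and $\omega$ is some map $S^{r-1}\to\Omega E$.
It factors through $H_1(\alpha)*1_{S^{r-1}}=\pm\Sigma^rH_1(\alpha)$, as required.

The pair $(E,Q)$ is $(r+t)$-connected.
So $\omega$ compresses into $\Omega Q$, and by (a) the map $F_2(Q)\to F_2(E)$ is injective on $\pi_{r+t}$.
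Part (2) of the lemma now follows from (c), with $s=\bar\sigma$.

\medskip\noindent
\emph{Step 3: multiplying by a sphere.}
Let $W,W',s$ be as in \eqref{eq:cone}, and let $o$ be the obstruction of $s$.
By induction on the number of factors of $T$, it suffices to find a section of $G_{j+1}(W\times S^n)$ over $W'\times S^n\cup W\times\{*\}$ whose obstruction factors through $\Sigma^no$.

Given $p=\sum_{\mu}u_\mu\gamma_\mu\in G_{j+1}(W)$ and $p'=u'_0\gamma'_0+u'_1\gamma'_1\in G_1(S^n)$, cut $[0,1]$ into consecutive intervals $I_\mu$ of lengths $u_\mu$, and also into consecutive intervals $I'_\nu$ of lengths $u'_\nu$. Put
\[
p\cdot p'=\sum_{\mu,\nu}|I_\mu\cap I'_\nu|\,(\gamma_\mu,\gamma'_\nu)\in G_{j+2}(W\times S^n),
\]
where the $(\mu,\nu)$ term is placed in the join factor numbered $\mu+\nu$.
Each factor receives at most one non-zero term, so this is a well-defined fibre map.
It takes values in $G_{j+1}(W\times S^n)$ when $p\in G_j(W)$ or $p'\in G_0(S^n)$.

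Let $s'$ be the section of $G_0(S^n)$ over $\{*\}$ given by the constant path, and define $\tilde s'$, $a'$, $\bar s'$ by \eqref{eq:cone} for the cell $D^n$.
Then $\bar s\cdot\bar s'$ is a section of $G_{j+1}(W\times S^n)$ over $W'\times S^n\cup W\times\{*\}$.
Over the remaining cell $A\times D^n$, consider the fibre map $G_j(W)*G_0(S^n)\to G_{j+1}(W\times S^n)$ given by
\[
ue+u'e'\longmapsto\bigl(we+(1-w)a\bigr)\cdot\bigl(w'e'+(1-w')a'\bigr),
\qquad (w,w')=\frac{(u,u')}{\max(u,u')} .
\]
On $\partial(A\times D^n)$ we have $\max(|x|,|x'|)=1$, so this map carries $(|x|\tilde s+|x'|\tilde s')/(|x|+|x'|)$ to $\bar s\cdot\bar s'$.
By Proposition \ref{prop:join}, the obstruction of $\bar s\cdot\bar s'$ factors through $o*o'$ for some $o':S^{n-1}\to\Omega S^n$, and hence through $\Sigma^no$.
\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:beta}}\label{sect:lower}

The lower bound rests on the following statement, which has no dimension hypothesis.

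\begin{Prop}\label{prop:collapse}
Let $\xi$ be a fibration over $M\times D^{k+1}$, $k\ge1$, with simply connected fibre $Y$.
Let $P_\mu$ be the pull-back of $P(S^{d_\mu})$ to $M\times D^{k+1}$.
Suppose that $\xi*P_1*\dots*P_m$ has a section which lies in $\xi$ over $M\times S^k$.
Then the obstruction $h\in\pi_k(Y)$ of this section of $\xi$ over $\{*\}\times D^{k+1}$ satisfies $\Sigma^dh=0$.
\end{Prop}
\begin{proof}
The case $m=0$ is trivial, so let $m\ge1$.
Write the section as $ue+u_1\gamma_1+\dots+u_m\gamma_m$.
Let $M'\subset M$ be the set of points having some coordinate equal to $*$.

Choose a closed $d$-disc $B\subset M\smallsetminus M'$, and let $\kappa:M\to B/\partial B=S^d$ be the collapse.
Trivialise $\xi$ over $B\times D^{k+1}$ by a map $\tau$ to $Y$.
As $M$ is connected and $B$ is contractible, we can do this so that $\tau e:B\times S^k\to Y$ is homotopic to $(x,y)\mapsto h(y)$.
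Define a map on the total space,
\[
c:\xi\to S^d\wedge Y,\qquad
c(\varepsilon)=\begin{cases}\kappa(x)\wedge\tau(\varepsilon)&\text{if $\varepsilon$ lies over }(x,y)\in B\times D^{k+1},\\ *&\text{otherwise.}\end{cases}
\]
On $M\times S^k$ we then have $ce\simeq\Sigma^dh\circ q$, where $q(x,y)=\kappa(x)\wedge y\in S^{d+k}$.

Choose a continuous $\theta:[0,1]\to[0,1]$ which is $0$ near $0$ and is $1$ on $[\frac1{2m},1]$.
Let $V=\{u\ge\frac12\}$, a closed set containing $M\times S^k$.
For $z\in V$ and $0\le\lambda\le1$, let $g_\lambda(z)$ be the point of $M\times D^{k+1}$ obtained from $z$ by moving its $\mu$-th sphere coordinate to
\[
\gamma_\mu(z)\bigl(\lambda\,\theta(u_\mu(z))\bigr)
\]
for every $\mu$ with $u_\mu(z)>0$.
This is a homotopy starting at the inclusion of $V$.
Lift it to a homotopy $e_\lambda:V\to\xi$ with $e_0=e$.
Where $u=\frac12$, some $u_\mu$ is at least $\frac1{2m}$, so $g_1(z)\in M'\times D^{k+1}$ and $ce_1(z)=*$.
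Hence $ce_1$ extends over $M\times D^{k+1}$, by the constant map on $\{u\le\frac12\}$.

It follows that $\Sigma^dh\circ q$ extends over $M\times D^{k+1}$.
It is therefore homotopic to its composite with $(x,y)\mapsto(x,*)$, which is constant.
Finally, $q$ is, up to homotopy and sign, the collapse of a product of spheres onto its top cell.
The top cell of such a product splits off as a wedge summand after one suspension, so $q^*$ has trivial kernel by the Puppe sequence.
Thus $\Sigma^dh=0$.
\end{proof}

For a pointed map $b:S^k\to S^t$, with cone $Cb:D^{k+1}\to D$, put $\Phi_b=\Phi\circ(1\times Cb):M\times D^{k+1}\to X$.
Theorem \ref{thm:main} needs only the case where $b$ is the identity.

\begin{Prop}\label{prop:lower}
Let $t>r>1$ and $t\le k\le t+r-2$.
Suppose that $\Phi_b$ has a lift to $G_{m+1}(X)$ which, on $M\times S^k$, is induced by a section over $S^r\times T$.
Then $\Sigma^d(H_1(\alpha)\circ b)=0$.
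\end{Prop}
\begin{proof}
To each factor $S^{d_\mu}$ of $M$ corresponds a factor $X_\mu\supset S^{d_\mu}$ of $X$.
It is $E$ for the fibre $S^r$ when $Z=E$, and it is the sphere itself for a factor of $T$.
Projecting paths to the factors of $X$ gives a fibre map
\[
G_{m+1}(X)\longrightarrow\zeta=G_1(Z)*P(X_1)*\dots*P(X_m),
\]
where all the fibrations on the right are pulled back to $X$.
By (a), the fibre of $\zeta$ is $(d+2r-2)$-connected, while $\dim(S^r\times T)\le d+r\le d+2r-2$.
So by (b), the given section over $S^r\times T$ is homotopic in $\zeta$ to the section $\sigma_r$ with values in $G_1(Z)$.
Extending this homotopy, we obtain a section of $\Phi_b^*\zeta$ which over $M\times S^k$ is induced by $\sigma_r$, and so lies in $\xi=\Phi_b^*G_1(Z)$.

Contracting $D^{k+1}$ to its base point deforms the $X_\mu$-component of $\Phi_b$ to the projection onto $S^{d_\mu}\subset X_\mu$.
This gives a fibre map
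\[
\xi*P_1*\dots*P_m\longrightarrow\Phi_b^*\zeta
\]
which is the identity on $\xi$.
On fibres it is a join of equivalences and, when $Z=E$, of the $(t-1)$-connected map $\Omega S^r\to\Omega E$.
By (a) it is $(d+t+r-1)$-connected on fibres.
Since the base has dimension $d+k+1\le d+t+r-1$, (b) provides a section of $\xi*P_1*\dots*P_m$ which is unchanged over $M\times S^k$.

Proposition \ref{prop:collapse} now gives $\Sigma^dh=0$, where by (c) $h$ is the image of $H_1(\alpha)\circ b$ in $\pi_kF_1(Z)$.
By (a) again, $\Sigma^dF_1(S^r)\to\Sigma^dF_1(Z)$ is $(d+t+r-1)$-connected, hence injective on $\pi_{d+k}$.
Therefore $\Sigma^d(H_1(\alpha)\circ b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Poincar\'e duality, the mod $2$ classes of $E$ in degrees $r$ and $t+1$ have non-zero product.
So in both cases $X$ has cup-length at least $m+1$, and $\cat(X)\ge m+1$.
Lemma \ref{lem:upper}(1) and \eqref{eq:cone} give $\cat(X)\le m+2$.
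If $\Sigma^dH_1(\alpha)=0$, the section of that lemma extends over $X$, so $\cat(X)=m+1$.
Conversely, a section of $G_{m+1}(X)$ satisfies the hypothesis of Proposition \ref{prop:lower} with $b$ the identity, and so forces $\Sigma^dH_1(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Since $\beta$ is a co-H-map, composition with $\beta$ is additive and $\sigma_{r+t}\beta\simeq G_1(\beta)\sigma_v$.
Hence $H_2^s(\psi\beta)=H^s_2(\psi)\circ\beta$ for every section $s$ of $G_2(Q)$.
The first assertion now follows from Lemma \ref{lem:upper}(2).

For the converse, suppose that $H_2^s(\psi)\circ\beta=0$.
We may assume $v\ge r+t$, as otherwise $\beta$ is null-homotopic.
Put $k=v-r$, so that $t\le k\le t+r-2$.
By Freudenthal's theorem, $\beta\simeq b*1_{S^{r-1}}$ for some $b:S^k\to S^t$.
Take $X=E$ and $M=S^r$.
The section $s$ lifts $\Phi_b$ to $G_2(E)$ over $S^r\times S^k\cup\{*\}\times D^{k+1}$.
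The one remaining cell $D^{k+1}\times D^r$ is mapped to the top cell of $E$ by $Cb\times1$, which is $\beta$ on the boundary.
By (c), the obstruction on this cell is the image of $H_2^s(\psi)\circ\beta$, which is zero.
So the lift extends, and Proposition \ref{prop:lower} gives $\Sigma^rH_1(\alpha)\circ\beta=\pm\Sigma^r(H_1(\alpha)\circ b)=0$.
The last assertion is the case where $\beta$ is the identity, which is allowed because $r+t<t+2r-1$.
\end{proof}

\end{document}
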